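\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[left=.9in,right=.9in,top=1.1in,bottom=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{citeprop}{Proposition A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\emap}{\mathfrak e}
\newcommand{\core}{\mathfrak c}
\newcommand{\PB}{\mathbb P}
\newcommand{\EB}{\mathbb E}
\newcommand{\PA}{\mathbf P}
\newcommand{\EA}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\mathcal R}

\title{Self-avoiding walks on random quadrangulations:\\
quenched and annealed connective constants}
\author{Claude}
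\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expected number of self-avoiding walks of length $n$ in the uniform infinite planar quadrangulation (UIPQ) grows like $(9/2)^n$. Caraceni and Curien asked whether the actual number grows at the same rate almost surely. We prove that it does not: the quenched connective constant is strictly smaller than $9/2$. In fact, no long self-avoiding path in the UIPQ has the local statistics of the annealed walk, the model which is known to converge to SLE$_{8/3}$. The first part of the proof peels the map along the walk, as Chen and Turunen did along an Ising interface, and gives a law of large numbers with exponential error bounds. The second part shows that the annealed walk leaves a trace in the multiple edges of the map, and that the UIPQ contains no such trace.
\end{abstract}

\tableofcontents

\section{Introduction}

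A model of statistical mechanics can be put on a random planar map in two ways. In the \emph{annealed} version, the map and the configuration are sampled together, so that each map is weighted by its partition function. In the \emph{quenched} version, the map is sampled first and then serves as a fixed environment. Exact methods apply to the annealed version. It is therefore important to know whether their results also describe the quenched one.

The self-avoiding walk is a natural test case. Its annealed version was studied by Duplantier and Kostov \cite{DK88}. Caraceni and Curien \cite{CC19} constructed its local limit on quadrangulations and proved that it is diffusive, and Gwynne and Miller \cite{GM21} proved that it converges to SLE$_{8/3}$ on a $\sqrt{8/3}$-Liouville quantum gravity surface. For the quenched version, even the exponential growth rate of the number of walks was left open: it is asked in \cite{CC19} whether this rate equals the annealed one. We answer this question in the negative.

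We begin with the definitions needed to state the results.

\paragraph{Quadrangulations.}
All maps are planar and rooted at an oriented edge, and multiple edges are allowed. A \emph{quadrangulation} $\q$ is a map whose faces have degree four, and $|\q|$ is its number of faces. The map with a single edge counts as a quadrangulation with $|\q|=0$. The UIPQ $Q_\infty$ is the local limit of uniform quadrangulations with a large number of faces \cite{Kri05,CD06,Men10}. We write $d$ for the graph distance. The \emph{ball} of radius $r$ around a vertex is the submap induced by the vertices within distance $r$ of it.

\paragraph{Self-avoiding walks.}
A \emph{walk} $\gamma$ of length $n$ is a sequence of edges $e_1,\dots,e_n$, where $e_j$ joins $\gamma_{j-1}$ to $\gamma_j$ and the vertices $\gamma_0,\dots,\gamma_n$ are distinct. So all our walks are self-avoiding. A walk is \emph{rooted} if $e_1$ is the root edge. Let $Z_n(\q)$ be the number of rooted walks of length $n$ in $\q$. Its mean is known.

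\begin{citeprop}[\cite{CC19}]
The expectation of $Z_n(Q_\infty)$ is $(9/2)^{n+o(n)}$.
\end{citeprop}

By Markov's inequality, the \emph{quenched connective constant}
\[
\mu(Q_\infty)=\limsup_{n\to\infty}Z_n(Q_\infty)^{1/n}
\]
is almost surely at most $9/2$. To our knowledge, no better upper bound was available.

\begin{theorem}[Strict inequality of the connective constants]\label{thm:main}
There is a constant $\mu_*<9/2$ such that $\mu(Q_\infty)\le\mu_*$ almost surely. The same bound holds for the walks started from any vertex of $Q_\infty$.
\end{theorem}

\paragraph{The annealed walk and peeling along it.}
Let $\PA_n$ be the law of a pair $(\q,\gamma)$, where $\gamma$ is a rooted walk of length $n$ in a finite quadrangulation $\q$, chosen with probability proportional to $12^{-|\q|}$. Its infinite counterpart is built from two independent uniform infinite half-planar quadrangulations $H$ and $H'$ with simple boundary. Gluing their boundaries together gives a map $\m_\infty$ with a bi-infinite walk $(\gamma_j)_{j\in\mathbb Z}$. We denote its law by $\PA_\infty$. This is the two-sided model of \cite{CC19,GM21}. It is invariant under shifts of the index $j$.

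A \emph{local observable} of range $\rho$ is a bounded function $F(\m,\gamma,i)$ which depends only on the ball of radius $\rho$ around $\gamma_i$, and on the vertices $\gamma_j$ and edges $e_j$ in this ball, labelled by $j-i$. We abbreviate it to $F(i)$. We write $\EA_\infty[F]$ for $\EA_\infty[F(0)]$, and for a walk of length $n$ we set
\[
\overline F(\gamma)=\frac1n\sum_{i=0}^{n-1}F(i).
\]

To study these averages we use a peeling argument in the spirit of Chen and Turunen \cite{CT20}. They explore an Ising-decorated triangulation along its interface, in such a way that the unexplored region remains a Boltzmann map. The transition probabilities are then ratios of partition functions. These ratios converge when the boundary is long, so the ribbon of faces along the interface is asymptotically made of independent steps. Along a self-avoiding walk, the analogous convergence of ratios gives the following estimate.

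\begin{proposition}[Law of large numbers along the walk]\label{prop:LLN}
For every local observable $F$ and every $\delta>0$, there are $c,C>0$ such that
\[
\PA_n\big(|\overline F(\gamma)-\EA_\infty[F]|>\delta\big)\le Ce^{-cn}\qquad\text{for all }n\ge1.
\]
\end{proposition}

Thus the expectation of $Z_n$ is carried, up to an exponentially small fraction, by walks along which the map looks like $\m_\infty$. Our second theorem says that the UIPQ has no such walk.

\begin{theorem}[Absence of annealed walks]\label{thm:absent}
There is a local observable $F$ with $\EA_\infty[F]\ge 3/4$ and the following property. Almost surely, for all $n$ large enough, \emph{every} rooted walk $\gamma$ of length $n$ in $Q_\infty$ satisfies $\overline F(\gamma)\le 1/2$.
\end{theorem}

\begin{remark}
(i) Theorem~\ref{thm:absent} implies that the uniform self-avoiding walk on the UIPQ, seen from a typical step, does not converge to $\PA_\infty$. See Section~\ref{sec:consequences}.

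(ii) Here is the heuristic behind the proof. The multiplicities of the edges of a Boltzmann quadrangulation are conditionally independent. Under $\PA_n$ they are size-biased along the walk. A ball of radius $r$ centered on the walk has about $r^4$ edges, of which about $r^2$ lie on the walk. So the bias of the total multiplicity has the same order as its standard deviation, at every scale $r$. No single scale reveals the walk, but a quadratic statistic which adds up many scales does.
\end{remark}

\paragraph{Related works.}
The closest earlier result is due to Caraceni and Curien \cite{CC19}, who proved that the map carrying the one-sided annealed walk is singular with respect to the UIPQ. Such a singularity does not by itself separate the exponential growth rates. Lacoin \cite{Lac14} proved the analogue of Theorem~\ref{thm:main} on the supercritical percolation cluster of $\mathbb Z^2$. The use of a quadratic form to detect marginal disorder comes from the work of Giacomin, Lacoin and Toninelli on pinning models \cite{GLT10} and of Lacoin on directed polymers \cite{Lac10}. These works also combine it with a coarse-graining of the path. They concern a fixed lattice, whereas here the disorder has to be extracted from the geometry and the volumes of balls are unbounded.

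Peeling along an interface goes back to Angel \cite{Ang03} and to Angel and Curien \cite{AC15} for percolation. The estimates of Appendix~\ref{sec:app} follow the construction of fences in \cite{CC19} and the glued peeling process of \cite{GM21}. We include a proof because we need explicit tail bounds.

\paragraph{Outline.}
Section~\ref{sec:peeling} recalls the peeling process and proves Proposition~\ref{prop:LLN}. Section~\ref{sec:test} extracts independent variables from the multiple edges and builds the test which detects the walk. Section~\ref{sec:proof} defines the observable $F$ and proves the two theorems, first for Boltzmann quadrangulations and then for the UIPQ. Section~\ref{sec:consequences} gives two consequences. The proof of a geometric lemma is postponed to Appendix~\ref{sec:app}.

Throughout, $c$ and $C$ are positive constants which may change from line to line.

\section{Boltzmann quadrangulations and peeling along the walk}\label{sec:peeling}

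\subsection{Enumeration}

A \emph{quadrangulation of the $2p$-gon} has a simple external face of degree $2p$ and internal faces of degree four. By \cite{BG09}, the number of those with $f\ge p-1$ internal faces is
\[
q_{f,p}=3^{f-p}\,\frac{(3p)!}{p!\,(2p-1)!}\;\frac{(2f+p-1)!}{(f-p+1)!\,(f+2p)!}.
\]
Let $W_p=\sum_f 12^{-f}q_{f,p}$. We use the following asymptotics (see \cite{BG09,AC15}):
\begin{equation}\label{eq:asymp}
q_{f,p}\underset{f\to\infty}{\sim}C_p\,12^ff^{-5/2},\qquad
C_p\asymp(9/2)^p\,p^{1/2},\qquad
W_p\underset{p\to\infty}{\sim}c\,(9/2)^p\,p^{-5/2}.
\end{equation}
The \emph{Boltzmann disk} of perimeter $2p$ takes each value having $f$ internal faces with probability $12^{-f}/W_p$. The numbers $a_f=12^{-f}q_{f,p}$ satisfy
\[
4(f-p+2)(f+2p+1)\,a_{f+1}=(2f+p)(2f+p+1)\,a_f.
\]
Summing over $f$ and using $f^2a_f\to0$ gives $\sum_f(2f-9p^2+7p)a_f=0$. Hence
\begin{equation}\label{eq:mean}
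\text{the Boltzmann disk of perimeter $2p$ has $p(9p-7)/2$ internal faces on average.}
\end{equation}

Opening the root edge identifies quadrangulations with quadrangulations of the $2$-gon. We write $\PB(\q)=12^{-|\q|}/W_1$ for the corresponding Boltzmann law. More generally, cutting along $\gamma$ identifies the pairs $(\q,\gamma)$, where $\gamma$ is a rooted walk of length $n$, with the quadrangulations of the $2n$-gon. Under $\PA_n$ this gives a Boltzmann disk of perimeter $2n$. For any set $\mathcal A$ of such pairs, we have
\begin{equation}\label{eq:first moment}
\EB\big[\#\{\gamma:(\q,\gamma)\in\mathcal A\}\big]=\frac{W_n}{W_1}\,\PA_n(\mathcal A).
\end{equation}

\subsection{Peeling of disks and half-planes}\label{sec:facts}

We recall some standard facts, for which we refer to \cite{AC15}. During an exploration, the unexplored part of the map consists of \emph{holes} bounded by simple paths. To \emph{peel} an edge of a hole is to reveal the face behind it, together with the identifications between its corners and the vertices of the hole. For a hole of perimeter two, one may instead find that it is empty.

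In a Boltzmann disk, conditionally on the explored part, the holes are filled with independent Boltzmann disks. Consider a given sequence of steps inside a hole of perimeter $2p$. Suppose that it reveals $f$ faces, and leaves a main hole of perimeter $2(p+\Delta)$ and other holes of perimeters $2p_1,\dots,2p_k$. Its probability is
\begin{equation}\label{eq:disk}
12^{-f}\,W_{p_1}\cdots W_{p_k}\,\frac{W_{p+\Delta}}{W_p}.
\end{equation}

The half-plane $H$ is locally finite, has boundary $\mathbb Z$, and is invariant in law under translation and reflection. Its infinite hole plays the role of the main hole, and \eqref{eq:disk} becomes
\begin{equation}\label{eq:halfplane}
12^{-f}\,W_{p_1}\cdots W_{p_k}\,(9/2)^{\Delta}.
\end{equation}
The finite holes contain independent Boltzmann disks, and the infinite hole contains an independent copy of $H$.

We need three estimates on the geometry of the glued map $\m_\infty$.

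\begin{lemma}[Geometry of the annealed walk]\label{lem:geom}
Under $\PA_\infty$, the following hold for all $r,\lambda\ge1$.
\begin{enumerate}[label=(\roman*)]
\item The sequence $\big(m^{-1/2}d(\gamma_0,\gamma_m)\big)_{m\ge1}$ is tight.
\item The probability that $d(\gamma_0,\gamma_j)\le r$ for some $|j|>\lambda r^2$ is at most $C\lambda^{-1/2}$.
\item The probability that the ball of radius $r$ around $\gamma_0$ has more than $\lambda r^4$ edges is at most $C\lambda^{-1/12}$.
\end{enumerate}
\end{lemma}

Assertion (i) is part of the diffusivity theorem of \cite{CC19}. It also follows from \cite{GM17}, where $H$ with its boundary path is shown to converge to the Brownian half-plane, since gluing can only decrease distances. Assertions (ii) and (iii) are proved in Appendix~\ref{sec:app}.

\subsection{The law of large numbers}

\begin{proof}[Proof of Proposition~\ref{prop:LLN}]
Assume that $|F|\le1$, let $\rho$ be the range of $F$, and fix $\eps>0$.

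\smallskip\noindent\textbf{Exploration of one ball.}
Under $\PA_\infty$, start from the walk and its two holes $H$ and $H'$. As long as some vertex within distance $\rho$ of $\gamma_0$ in the explored map lies on a hole, peel an edge of that hole next to such a vertex, chosen by a fixed rule. Finite holes are explored face by face like the infinite ones. This stops almost surely, because $\m_\infty$ is locally finite. The \emph{record} of the steps then determines $F(0)$. Choose a finite set $\mathcal T$ of complete records of total probability at least $1-\eps$.

\smallskip\noindent\textbf{Exploration along the walk.}
Let $D$ be a large integer, such that no record in $\mathcal T$ involves a vertex $\gamma_j$ with $|j|>D/4$. Under $\PA_n$, cut the map along $\gamma$ to get a Boltzmann disk. Fix a residue class modulo $D$, and consider the $k$ indices $i\in[D,n-D]$ in this class. The \emph{window} of $i$ is the pair of boundary arcs formed by the copies of the vertices $\gamma_j$ with $|j-i|\le D/3$. These windows are disjoint.

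We visit the indices in increasing order. If a face revealed earlier has a vertex in the window of $i$, we \emph{skip} $i$. Otherwise we run the above exploration around $\gamma_i$. We declare a \emph{success} if it ends with a record in $\mathcal T$. We stop and declare a \emph{failure} as soon as its record is not the beginning of an element of $\mathcal T$.

If $i$ is not skipped, each arc of its window lies on a hole of perimeter at least $D/2$. The conditional probability of a record in $\mathcal T$ is therefore obtained from its probability under $\PA_\infty$ by replacing the powers of $9/2$ in \eqref{eq:halfplane} by ratios $W_{p+\Delta}/W_p$, with $2p\ge D/2$ and $\Delta$ bounded. There is one ratio if both arcs lie on the same hole, and two otherwise. By \eqref{eq:asymp}, we can take $D$ so large that the absolute differences between these probabilities add up to at most $\eps$ over $\mathcal T$, whatever the past.

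\smallskip\noindent\textbf{Concentration.}
Put $X_i=F(i)$ in case of success, $X_i=0$ in case of failure, and $X_i=\EA_\infty[F]$ if $i$ is skipped. Given the past, the expectation of $X_i$ is within $2\eps$ of $\EA_\infty[F]$, and a failure has probability at most $2\eps$. By Azuma's inequality, outside an event of probability at most $Ce^{-cn}$, there are at most $3\eps k$ failures and $|\sum_i X_i-k\EA_\infty[F]|\le3\eps k$.

A success touches no other window. In a failure, only the last face can touch another window, so each failure causes at most four skips. Hence $\sum_i|F(i)-X_i|$ is at most nine times the number of failures, and $|\sum_iF(i)-k\EA_\infty[F]|\le30\eps k$. We conclude by summing over the $D$ residue classes and taking $\eps$ small.
\end{proof}

\section{Multiple edges and detection of the walk}\label{sec:test}

\subsection{The core}

View $\q$ as a quadrangulation of the $2$-gon. A \emph{leaf} is an internal vertex of degree one. The face containing a leaf is bounded by the edge of the leaf and by two distinct parallel edges. Delete all the leaves of $\q$, and collapse each resulting internal face of degree two to an edge. We call the result the \emph{core} $\core$ of $\q$. It is a quadrangulation of the $2$-gon, and distances between its vertices are the same in $\core$ and in $\q$. The operation is local, so it also defines the core of $\m_\infty$.

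To recover $\q$, one replaces each edge $e$ of $\core$ by a \emph{bundle} of $\omega_e\ge1$ parallel edges. Between any two consecutive ones, one attaches a leaf to either endpoint of $e$. The only constraint is that $\omega_e\ge2$ when $e$ is incident to a leaf of $\core$. We call the other edges of $\core$ \emph{regular}.

Each additional face has weight $1/12$ and offers two choices. So under $\PB$, conditionally on $\core$, the bundles are independent, and for regular $e$,
\[
\PB(\omega_e=j\mid\core)=\tfrac56\,6^{-(j-1)},\qquad j\ge1.
\]
For regular $e$ we set
\[
\xi_e=\one\{\omega_e\ge2\}-\tfrac16 .
\]
These variables are centered. If the law of $\omega_e$ is size-biased, then $\omega_e=1$ has probability $25/36$, and $\xi_e$ has mean $\beta:=5/36$.

All vertices of a rooted walk, except possibly the last one, belong to $\core$. We identify each edge $e_2,\dots,e_{n-1}$ of the walk with the edge of $\core$ whose bundle contains it.

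We measure distances to an edge from its midpoint, the edges having length one. For a vertex or an edge $x$ of the core, $B(x,\rho)$ denotes the set of \emph{core edges} within distance $\rho$ of $x$.

\subsection{A quadratic test}

From now on $\eps=1/100$. By Lemma~\ref{lem:geom}, we can fix an integer $K$ such that, for all $m\ge1$ and $\rho\ge1$, each of the following events has $\PA_\infty$-probability at least $1-\eps$:
\begin{equation}\label{eq:K}
d(\gamma_0,\gamma_m)\le\tfrac12\sqrt{Km},\qquad
|B(\gamma_0,4\rho)|\le K\rho^4,\qquad
\{j:d(\gamma_0,\gamma_j)\le8\rho\}\subset[-K\rho^2,K\rho^2].
\end{equation}

Let $r$ be a large integer. Let $\mathcal D$ be the set of powers of two in $[r^{1/4},r^{1/2}]$, and put
\[
A=|\mathcal D|\sim\tfrac14\log_2r,\qquad \sigma=\frac{Ar^2}{4K^2}.
\]
A core edge $e$ is \emph{$\rho$-light} if $|B(e,\rho)|\le K\rho^4$. For core edges $e$ and $f$, define
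\[
U(e,f)=\sum_{\rho\in\mathcal D}\rho^{-2}\,
\one\{0<d(e,f)\le\rho,\ \text{$e$ and $f$ are $\rho$-light}\}.
\]
For a core edge $z$, let $\Reg(z)$ be the set of regular edges in $B(z,3r)$, and let
\[
Q(z)=\sum_{e,f\in\Reg(z)}U(e,f)\,\xi_e\,\xi_f .
\]
We say that $z$ \emph{rings} if $|\Reg(z)|\le Kr^4$ and $Q(z)\ge\beta^2\sigma/2$.

Let $U_z$ be the restriction of $U$ to $\Reg(z)$. It is a symmetric nonnegative matrix with zero diagonal. When $|\Reg(z)|\le Kr^4$, its operator norm and its Hilbert--Schmidt norm satisfy
\begin{equation}\label{eq:norms}
\|U_z\|\le 2Kr,\qquad \|U_z\|_{\rm HS}^2\le3K^2r^4A .
\end{equation}
Indeed, each row of $U$ has sum at most $\sum_{\rho\in\mathcal D}K\rho^2\le2Kr$. Moreover, bounding each cross term by the indicator of its smaller scale, we get
\[
U(e,f)^2\le3\sum_{\rho\in\mathcal D}\rho^{-4}\,\one\{d(e,f)\le\rho,\ e\text{ is $\rho$-light}\}.
\]
The sum of the right-hand side over $f$ is at most $3KA$.

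\begin{lemma}[False alarms]\label{lem:false}
There is $\eta>0$, depending only on $K$, such that for $r$ large enough,
\[
\PB(z\text{ rings}\mid\core)\le r^{-\eta}\qquad\text{for every edge $z$ of $\core$.}
\]
\end{lemma}

\begin{proof}
We use the Hanson--Wright inequality \cite{RV13}. For independent centered variables bounded by one, and a matrix $V$ with zero diagonal, it states that
\[
\PB\big(\langle\xi,V\xi\rangle\ge t\big)\le
2\exp\Big(-c\min\Big(\frac{t^2}{\|V\|_{\rm HS}^2},\frac t{\|V\|}\Big)\Big),
\]
where $c$ is an absolute constant. Take $V=U_z$ and $t=\beta^2\sigma/2$. By \eqref{eq:norms}, the bound is at most $2\exp(-cA/K^6)$, and $A$ is of order $\log r$.
\end{proof}

\subsection{The test along the annealed walk}

An index $i$ of a walk is \emph{clear} if the following three conditions hold:
\begin{enumerate}[label=(C\arabic*)]
\item $|B(\gamma_i,4r)|\le Kr^4$;
\item $d(\gamma_i,\gamma_j)\le8r$ implies $|j-i|\le Kr^2$;
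\item the sum of $U(e,f)$ over the edges $e,f$ of the walk in $B(\gamma_i,2r)$ is at least $\sigma$.
\end{enumerate}
It is \emph{loud} if it is clear and at least half of the edges $z\in B(\gamma_i,r)$ ring. For $z\in B(\gamma_i,r)$, we have
\begin{equation}\label{eq:inclusion}
B(\gamma_i,2r)\subset B(z,3r)\subset B(\gamma_i,4r).
\end{equation}

\begin{lemma}[Detection]\label{lem:detect}
For $r$ large enough, $\PA_\infty(0\text{ is loud})\ge1-12\eps$.
\end{lemma}

\begin{proof}
\textbf{The index $0$ is clear with probability at least $1-10\eps$.}
By \eqref{eq:K}, each of (C1) and (C2) fails with probability at most $\eps$. For (C3), consider the triples $(\rho,a,b)$ with $\rho\in\mathcal D$, $1\le a\le r^2/K$ and $1\le b\le\rho^2/K$. Give each one the weight $\rho^{-2}$. The total weight is at least $2\sigma$ when $r$ is large. By \eqref{eq:K} and shift invariance, with probability at least $1-4\eps$ we have
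\[
d(\gamma_0,\gamma_a)\le r/2,\qquad d(\gamma_a,\gamma_{a+b})\le\rho/2,\qquad
\text{$e_a$ and $e_{a+b}$ are $\rho$-light}.
\]
In that case both edges lie in $B(\gamma_0,2r)$, and the scale $\rho$ contributes $\rho^{-2}$ to $U(e_a,e_{a+b})$. By Markov's inequality, the triples for which this fails carry more than half of the weight with probability at most $8\eps$.

\smallskip\noindent\textbf{It is clear but not loud with probability at most $2\eps$.}
We first work under $\PA_n$. Condition on $\core$ and on the core edges $e_2,\dots,e_{n-1}$. Given the bundles, the number of walks which follow these edges is $\omega_{e_2}\cdots\omega_{e_{n-1}}$ times the number of possible last steps. The latter depends only on the bundles incident to $\gamma_{n-1}$. So the variables $\omega_e$, for regular $e$ not incident to $\gamma_{n-1}$, are conditionally independent. They are size-biased on the walk, and have their usual law elsewhere.

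Let $Kr^2+2\le i\le n-Kr^2-2$, and suppose that $i$ is clear for the walk without its last step. This is a function of the conditioning. By (C2), no edge of $B(\gamma_i,4r)$ is incident to $\gamma_0$, $\gamma_1$ or $\gamma_{n-1}$. Moreover, this set contains at most $2Kr^2$ edges of the walk, and they are all regular.

Fix $z\in B(\gamma_i,r)$. Then $|\Reg(z)|\le Kr^4$ by (C1) and \eqref{eq:inclusion}. On $\Reg(z)$ write $\xi=\bar\xi+\beta\chi$, where $\chi$ is the indicator of the walk and $\bar\xi$ is centered. We have
\[
Q(z)=\langle\bar\xi,U_z\bar\xi\rangle+2\beta\langle U_z\chi,\bar\xi\rangle+\beta^2\langle\chi,U_z\chi\rangle .
\]
The last term is at least $\beta^2\sigma$ by (C3) and \eqref{eq:inclusion}. The sum of the first two terms is centered. By \eqref{eq:norms}, its variance is at most
\[
C\big(\|U_z\|_{\rm HS}^2+\|U_z\|^2\cdot2Kr^2\big)\le CK^3r^4A .
\]
By Chebyshev's inequality, $z$ fails to ring with probability at most $CK^7/A$, which is less than $\eps$ for large $r$. By Markov's inequality, more than half of the edges $z$ fail to ring with probability at most $2\eps$.

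Consider now the indicator that $i$ is clear but not loud, and that no endpoint of the walk is within distance $10r$ of $\gamma_i$. It is a local observable. We have just shown that its average along the walk has $\PA_n$-expectation at most $2\eps+o(1)$. By Proposition~\ref{prop:LLN}, its expectation under $\PA_\infty$ is at most $2\eps$.
\end{proof}

\section{Absence of annealed walks}\label{sec:proof}

Each loud index costs a factor $r^{-\eta}$ under $\PB$, where $\eta$ is small. Specifying a vertex of the walk exactly costs a large power of $r$. We will therefore specify only one vertex for every $M$ tests, with $M$ a large constant, and locate the tests approximately from it.

\subsection{Construction of the observable}

Fix a multiple $M$ of $3$ such that $\eta M\ge 732$. Put
\[
\Gamma=3KM,\qquad\kappa=\Gamma^{500}.
\]
These constants do not depend on $r$.

\begin{lemma}[A doubling scale]\label{lem:doubling}
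There are arbitrarily large integers $r$ such that
\[
\PA_\infty\big(|B(\gamma_0,\Gamma r)|\le\kappa\,|B(\gamma_0,r)|\big)\ge1-\eps .
\]
\end{lemma}

\begin{proof}
Let $\varphi(r)=\EA_\infty[\log|B(\gamma_0,r)|]$. By Lemma~\ref{lem:geom}(iii),\[
0\le\varphi(r)\le4\log r+C.
\]
Hence $\varphi(\Gamma r)-\varphi(r)\le5\log\Gamma$ for infinitely many $r$. Apply Markov's inequality to the logarithm of the ratio of the two volumes, which is nonnegative.
\end{proof}

We fix such an $r$, large enough for Lemmas~\ref{lem:false} and~\ref{lem:detect} and for the inequalities below which are said to hold for large $r$. Set
\[
L=2Kr^2,\qquad N=ML,\qquad R=KMr,\qquad\Lambda=N^{40}.
\]
For an index $i$ and $0\le a<M$, put $t=i+aL$. The \emph{slot} $(i,a)$ is \emph{active} if
\begin{equation}\label{eq:active}
t\text{ is loud},\qquad d(\gamma_i,\gamma_t)\le R,\qquad
|B(\gamma_t,\Gamma r)|\le\kappa\,|B(\gamma_t,r)|,
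\end{equation}
and no endpoint of the walk is within distance $2(N+\Gamma r)$ of $\gamma_i$. The last condition keeps the root edge away, so that being active is a local property. The index $i$ is \emph{crowded} if more than $\Lambda$ vertices of the map lie within distance $N$ of $\gamma_i$. Our observable is
\begin{equation}\label{eq:F}
F(i)=\frac1M\,\#\{a:(i,a)\text{ is active}\}-N^2\,\one\{i\text{ is crowded}\}.
\end{equation}

We have $R\ge\frac12\sqrt{KN}$. So by \eqref{eq:K} and Lemmas~\ref{lem:detect} and~\ref{lem:doubling}, each slot is active with $\PA_\infty$-probability at least $1-14\eps$. By Lemma~\ref{lem:geom}(iii), the index $0$ is crowded with probability at most $CN^{-3}$. Therefore, for large $r$,
\begin{equation}\label{eq:meanF}
\EA_\infty[F]\ge 0.86-C/N\ge3/4 .
\end{equation}

\subsection{Counting the skeletons of walks}

Let $\deg(v)$ be the number of \emph{distinct} neighbors of a vertex $v$. Put $K_0=10^4$.

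\begin{lemma}[Degrees along a walk]\label{lem:degree}
With $\PB$-probability at least $1-C3^{-n}$, every rooted walk of length $n$ satisfies $\sum_{i=0}^n\deg(\gamma_i)\le K_0n$.
\end{lemma}

\begin{proof}
Cutting along a subtree with $m$ edges which contains the root edge produces a rooted plane tree and a quadrangulation of the $2m$-gon. These determine the map and the subtree (see \cite{FS20}). So the expected number of such subtrees is at most $4^mW_m/W_1\le C\,18^m$.

Suppose that a rooted walk of length $n$ has at least $1000n$ neighbors off the walk. Attaching any $n$ of them to the walk gives at least $\binom{1000n}{n}\ge1000^n$ subtrees with $2n$ edges. By Markov's inequality, this has probability at most $C(324/1000)^n$.

Otherwise, the walk and its neighbors induce a simple planar graph with at most $1002n$ vertices. The sum of its degrees is at most $6012n$.
\end{proof}

Fix an offset $o\in\{0,\dots,N-1\}$. Let $k$ be the number of indices $o+jN$, $j\ge0$, which are smaller than $n$. A \emph{skeleton} is a sequence $x_j=v_{o+jN}$, $0\le j<k$, where $v_0,\dots,v_{n-1}$ is a path in $\core$ from the root vertex such that:
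\begin{itemize}
\item the degrees of $v_0,\dots,v_{n-1}$ in $\core$ add up to at most $K_0n$;
\item at most $k/N^2$ of the $x_j$ have more than $\Lambda$ vertices of $\core$ within distance $N$.
\end{itemize}
The set of skeletons is a function of $\core$.

\begin{lemma}[Number of skeletons]\label{lem:skeleton}
For $n$ large enough, every core has at most $r^{121k}$ skeletons with a given offset.
\end{lemma}

\begin{proof}
Define a Markov chain on the vertices of $\core$ as follows. Its starting point is reached from the root vertex by $o$ steps of simple random walk on the simple graph underlying $\core$. From a vertex $x$, it jumps to a uniform vertex within distance $N$ if there are at most $\Lambda$ of them. Otherwise it makes $N$ steps of the simple random walk.

This chain follows a given skeleton with probability at least $\Lambda^{-k}\prod_{i\in J}\deg(v_i)^{-1}$, where $J$ indexes the steps of the random walk. For large $n$ we have $|J|\le N+k/N\le2k/N$ and $n\le2kN$. The function $s\mapsto(K_0n/s)^s$ increases on $(0,K_0n/e]$. So the inequality of arithmetic and geometric means gives
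\[
\prod_{i\in J}\deg(v_i)\le(K_0N^2)^{2k/N}\le2^k
\]
for large $r$. The probabilities of the skeletons add up to at most one, so there are at most $(2\Lambda)^k$ of them. Finally, $N\le r^3$ and $2\Lambda\le r^{121}$ for large $r$.
\end{proof}

\subsection{The Boltzmann case}

Let $\mathcal B_n$ be the event that the map has a rooted walk $\gamma$ of length $n$ with $\overline F(\gamma)>1/2$.

\begin{proposition}\label{prop:boltzmann}
There are $c,C>0$ and $\mu_*<9/2$ such that, for all $n$,
\[
\PB(\mathcal B_n)\le Ce^{-cn}\qquad\text{and}\qquad\PB(Z_n>\mu_*^n)\le Ce^{-cn}.
\]
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Suppose that the conclusion of Lemma~\ref{lem:degree} holds, and that $\gamma$ is a rooted walk with $\overline F(\gamma)>1/2$. For some offset $o$, we have
\[
\sum_{j<k}F(o+jN)>\frac n{2N}\ge\frac k3 .
\]
By \eqref{eq:F}, at most $k/N^2$ of the indices $o+jN$ are crowded. So $x_j=\gamma_{o+jN}$ defines a skeleton $x$. Again by \eqref{eq:F}, there is a set $S$ of $m=kM/3$ pairs $(j,a)$ such that the slots $(o+jN,a)$ are active.

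For any skeleton $x$ and any set $S$ of $m$ pairs, define
\[
T(x,S)=\sum_{(z_s)_{s\in S}}\ \prod_{s=(j,a)\in S}\frac{\one\{z_s\text{ rings}\}}{|B(x_j,R+r)|}.
\]
The sum runs over the choices of $z_s\in B(x_j,R+r)$ such that the sets $\Reg(z_s)$ are pairwise disjoint. Given $\core$, edges with disjoint sets $\Reg(z)$ ring independently. So Lemma~\ref{lem:false} gives
\begin{equation}\label{eq:Tupper}
\EB[T(x,S)\mid\core]\le r^{-\eta m}.
\end{equation}

Now take the pair $(x,S)$ obtained from $\gamma$. For $s=(j,a)\in S$, let $t_s=o+jN+aL$. These indices are clear, and they differ by at least $L>Kr^2$. By (C2), the vertices $\gamma_{t_s}$ are at mutual distances larger than $8r$. By \eqref{eq:inclusion}, any choice of $z_s\in B(\gamma_{t_s},r)$ therefore gives disjoint sets $\Reg(z_s)$. By \eqref{eq:active} and $2R+r\le\Gamma r$,
\[
B(\gamma_{t_s},r)\subset B(x_j,R+r)\subset B(\gamma_{t_s},\Gamma r).
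\]
The volumes of the first and last sets differ by a factor at most $\kappa$, and at least half of the edges of the first set ring. Hence
\begin{equation}\label{eq:Tlower}
T(x,S)\ge(2\kappa)^{-m}.
\end{equation}

By \eqref{eq:Tupper} and Markov's inequality, a given pair $(x,S)$ satisfies \eqref{eq:Tlower} with conditional probability at most $(2\kappa r^{-\eta})^m$. There are at most $2^{kM}=8^m$ choices of $S$, and $16\kappa\le r^{\eta/2}$ for large $r$. By Lemma~\ref{lem:skeleton}, the probability that some pair with offset $o$ satisfies \eqref{eq:Tlower} is at most
\[
r^{121k}\,(16\kappa\,r^{-\eta})^{kM/3}\le r^{121k-\eta Mk/6}\le r^{-k}.
\]
Summing over the $N$ offsets and adding the error of Lemma~\ref{lem:degree} proves the first bound.

Outside $\mathcal B_n$, all rooted walks of length $n$ satisfy $\overline F(\gamma)\le1/2$. By \eqref{eq:first moment}, \eqref{eq:meanF} and Proposition~\ref{prop:LLN}, there is $c_1>0$ such that
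\[
\EB\big[Z_n\one_{\mathcal B_n^c}\big]\le\frac{W_n}{W_1}\,\PA_n\big(\overline F(\gamma)\le\tfrac12\big)\le C\,(9/2)^ne^{-c_1n}.
\]
The second bound follows from Markov's inequality, with $\mu_*=\frac92e^{-c_1/2}$.
\end{proof}

\subsection{From Boltzmann quadrangulations to the UIPQ}

\begin{lemma}[Comparison of balls]\label{lem:transfer}
Let $s\ge1$. If an event $\mathcal E$ depends only on the rooted ball of radius $s$ around the root vertex, then the probability that $Q_\infty\in\mathcal E$ is at most $Cs^{24}\,\PB(\mathcal E)+Cs^{-2}$.
\end{lemma}

\begin{proof}
Call a face \emph{near} if it has a vertex within distance $s$ of the root vertex. By Euler's formula, the number of near faces is at most the number of vertices within distance $s+2$. In $Q_\infty$, the latter has expectation $O(s^4)$ by \cite{CD06,Men10}. So there are at most $V=s^6$ near faces, except with probability $Cs^{-2}$.

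The near faces form a connected set in the dual map. Add to them the finite components of their complement in the dual. This gives a finite map $\emap$ with one simple hole, and $\emap$ determines whether $\mathcal E$ holds. Let $f$ be its number of quadrangles and $2p\le4V$ the perimeter of its hole. Write $\emap\subset\q$ if $\q$ is obtained by filling this hole. By \eqref{eq:asymp}, the probability that $\emap\subset Q_\infty$ is
\[
12^{-f}\,\frac{C_p}{C_1}\le Cp^3\,12^{-f}\,\frac{W_p}{W_1}\le CV^3\,\PB(\emap\subset\q).
\]
Sum this over the possible values of $\emap$ which have at most $V$ near faces and for which $\mathcal E$ holds. A finite $\q$ contains at most $4V$ of them, because each is specified by one side of a near face. If it contains one, then $\q\in\mathcal E$. So the sum is at most $CV^4\,\PB(\mathcal E)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:absent}]
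Let $\rho$ be the range of $F$. The events $\mathcal B_n$ and $\{Z_n>\mu_*^n\}$ depend only on the ball of radius $n+\rho$ around the root vertex. By Proposition~\ref{prop:boltzmann} and Lemma~\ref{lem:transfer}, their probabilities in $Q_\infty$ are summable in $n$. The Borel--Cantelli lemma gives $\mu(Q_\infty)\le\mu_*$ and, together with \eqref{eq:meanF}, Theorem~\ref{thm:absent}.

The law of $Q_\infty$ is invariant under re-rooting along the simple random walk. So, almost surely, the bound on $\mu$ holds for every choice of the root edge. Since degrees are finite, it holds for the walks started from any vertex.
\end{proof}

\section{Properties of the quenched walk}\label{sec:consequences}

\paragraph{Local statistics.}
Theorem~\ref{thm:absent} concerns all walks, so it applies to any way of sampling one.

\begin{corollary}
For each $n$, let $\gamma^{(n)}$ be a random rooted walk of length $n$ in $Q_\infty$, for instance a uniform one, defined whenever such a walk exists. Let $i_n$ be an independent uniform index in $\{0,\dots,n-1\}$. Conditionally on the existence of $\gamma^{(n)}$, the triple $(Q_\infty,\gamma^{(n)},i_n)$ does not converge locally in law to $\PA_\infty$ along any subsequence.
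\end{corollary}

\begin{proof}
With positive probability, the root edge is the first edge of an infinite geodesic. So the conditioning event has probability bounded away from zero. Since $F\le1$, Theorem~\ref{thm:absent} shows that the expectation of $F(i_n)$ is at most $1/2+o(1)$, whereas $\EA_\infty[F]\ge3/4$.
\end{proof}

\paragraph{Finite quadrangulations.}
The exponential bounds also give a statement which is uniform in the starting edge.

\begin{corollary}
There is a constant $b$ with the following property. In a uniform quadrangulation with $f$ faces, with probability tending to one as $f\to\infty$, for all $n\ge b\log f$, each oriented edge is the first edge of at most $\mu_*^n$ walks of length $n$.
\end{corollary}

\begin{proof}
By \eqref{eq:asymp}, the uniform law is at most $Cf^{5/2}\,\PB$. It is invariant under uniform re-rooting, and there are $4f$ oriented edges. By Proposition~\ref{prop:boltzmann}, the probability of failure is at most $Cf^{7/2}\sum_{n\ge b\log f}e^{-cn}$.
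\end{proof}

\paragraph{What remains open.}
Our constants are very large, so the gap $9/2-\mu_*$ given by the proof is extremely small. We do not determine the value of $\mu(Q_\infty)$. Nor do we decide whether the quenched walk is diffusive or converges to SLE$_{8/3}$. Our results show only that these questions cannot be answered by identifying its local limit with the annealed one.

\appendix

\section{Volume and range estimates under $\PA_\infty$}\label{sec:app}

We prove assertions (ii) and (iii) of Lemma~\ref{lem:geom}. We may assume that $r$ is an integer.

\paragraph{Peeling steps.}
Here we peel edges of the infinite hole of $H$, and fill in the finite holes at once. The steps are then independent and identically distributed. Let $\mathsf L$ and $\mathsf R$ be the numbers of boundary edges swallowed to the left and to the right of the peeled edge. Let $\mathsf X$ be the change in the length of the boundary. By \cite{AC15},
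\[
\EB[\mathsf X]=0,\qquad|\mathsf X|\le\mathsf L+\mathsf R+2,\qquad
\PB(\mathsf L+\mathsf R\ge k)\le Ck^{-3/2},\qquad p_0:=\PB(\mathsf R\ge1)>0,
\]
where $\PB$ and $\EB$ now refer to the law of this exploration. A step creates at most two finite holes, of perimeter at most $\mathsf L+\mathsf R+4$. Let $\mathsf V$ be the number of faces explored in a step. By \eqref{eq:mean},
\begin{equation}\label{eq:Vtail}
\PB(\mathsf V>u)\le\PB(\mathsf L+\mathsf R>\sqrt u)
+\frac Cu\,\EB\big[(1+\mathsf L+\mathsf R)^2;\ \mathsf L+\mathsf R\le\sqrt u\,\big]\le Cu^{-3/4}.
\end{equation}
We also use an elementary bound. If $T$ nonnegative variables have tails at most $Cu^{-\alpha}$ with $0<\alpha<1$, then
\begin{equation}\label{eq:heavy}
\text{their sum exceeds $u$ with probability at most }C'\,Tu^{-\alpha}.
\end{equation}
This is Markov's inequality for the variables truncated at $u$.

\paragraph{One layer.}
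Let $J$ be a finite interval of boundary vertices of $H$. Repeatedly peel the edge to the left of the leftmost vertex of $J$ which is still on the boundary, until none is left. The same kind of rule is used in \cite{CT20} to cover a ball. The current vertex is swallowed as soon as $\mathsf R\ge1$. So each vertex of $J$ is responsible for at most $1/p_0$ steps on average. At the end, all faces incident to $J$ are explored.

The \emph{right overshoot} is the largest $k$ such that the boundary vertex at distance $k$ to the right of $J$ shares a face with a vertex of $J$. It marks the right end of the explored part of the boundary. A step made at distance $i$ from the right end of $J$ reaches $k$ edges beyond that end only if $\mathsf R\ge i+k$. So the right overshoot is at least $k\ge1$ with probability at most
\begin{equation}\label{eq:overshoot}
\frac1{p_0}\sum_{i\ge0}\PB(\mathsf R\ge i+k)\le Ck^{-1/2},
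\end{equation}
uniformly in $J$. By reflection, the same bound holds for the left overshoot.

\paragraph{Successive layers.}
Set $Y_0=0$. Given $Y_t$, in each of $H$ and $H'$, let $J_t$ be the arc of the current boundary between $\gamma_{-Y_t}$ and $\gamma_{Y_t}$, and explore one layer over it. Let $Y_{t+1}-Y_t$ be the largest of the four overshoots.

By induction, after $t$ layers, every face of $\m_\infty$ with a vertex at distance less than $t$ from $\gamma_0$ is explored, and every $\gamma_j$ incident to an explored face has $|j|\le Y_t$. Indeed, a vertex at distance at most $t$ is either $\gamma_0$ or incident to an explored face. So each of its copies in $H$ and $H'$ is already swallowed or belongs to $J_t$.

By \eqref{eq:overshoot} and \eqref{eq:heavy},
\[
\PB(Y_r>\lambda r^2)\le C\lambda^{-1/2}.
\]
This proves (ii).

\paragraph{The volume.}
Consider one of the two half-planes. Let $S_k$ be the sum of the first $k$ increments $\mathsf X$, and let $\tau_t$ be the number of steps in the first $t$ layers. The arc $J_t$ has $2Y_t+S_{\tau_t}$ edges. Put
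\[
x=\lambda r^2,\qquad y=\lambda^{5/3}r^2,\qquad T=\lceil\lambda^2r^3\rceil .
\]
Truncating the increments at $T^{2/3}$ gives $\EB|S_T|\le CT^{2/3}$. By Doob's inequality,
\[
\PB\Big(\max_{k\le T}S_k>y\Big)\le CT^{2/3}/y\le C\lambda^{-1/3}.
\]

Let $t_*$ be the smaller of $r$ and the first $t$ at which $J_t$ has more than $2x+y$ edges. Then $\EB[\tau_{t_*}]\le r(2x+y+1)/p_0$, so $\PB(\tau_{t_*}>T)\le C\lambda^{-1/3}$. If $Y_r\le x$, $\max_{k\le T}S_k\le y$ and $\tau_{t_*}\le T$, then $J_{t_*}$ has at most $2x+y$ edges, which forces $t_*=r$. Therefore
\[
\PB(\tau_r>T)\le C\lambda^{-1/3}.
\]

By \eqref{eq:Vtail} and \eqref{eq:heavy}, the first $T$ steps explore more than $\lambda^4r^4$ faces with probability at most $C\lambda^{-1}$. So the first $r$ layers of the two half-planes contain at most $2\lambda^4r^4$ faces, except with probability $C\lambda^{-1/3}$. Every edge of the ball of radius $r$ around $\gamma_0$ is incident to a face in the first $r+1$ layers. Replacing $r$ by $r+1$ and $\lambda$ by a constant multiple of $\lambda^{1/4}$ gives (iii). \qed

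\end{document}
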